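\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}

\title{A Kerr theorem for Kerr-Schild congruences in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the optical constraint obeyed by expanding Kerr-Schild congruences whose optical matrix has rank at least three, in any dimension and for any cosmological constant. No other field equation is used. Every twisting solution is algebraic and is fixed by a linear subspace and a constant 2-form. As a consequence, the associated Kerr-Schild spacetimes cannot carry aligned pure radiation.
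\end{abstract}

\section{Introduction}

Kerr-Schild (KS) metrics include the Kerr and Myers-Perry \cite{MP} black holes. In $n=4$ dimensions they are found in two steps \cite{DKS,Book}. The field equations force the KS congruence to be geodetic and shearfree, and the Kerr theorem gives such congruences of flat space in terms of a holomorphic function. Ortaggio, Pravda and Pravdov\'a \cite{OPP1,OPP2} extended the first step to $n>4$, and M\'alek and Pravda \cite{MalPra} added a cosmological constant. They showed that the shearfree condition is replaced by an {\em optical constraint}. This fixes the optical matrix along each ray, but their analysis leaves the congruence itself undetermined. Here we take the second step, for optical matrices of rank $m\ge3$.

Later uniqueness results rest on the full Einstein equations and on a non-degenerate optical matrix or asymptotic conditions. They cover algebraically special spacetimes for $n=5$ \cite{BGR} and, under further assumptions, $n=6$ \cite{KokOrt}. In all dimensions, Mars and Pe\'on-Nieto \cite{MPN1} (see also \cite{MPN2}) proved that vacuum KS metrics which share conformal infinity with a de~Sitter background are determined by a conformal Killing vector there. The optical constraint is also studied or assumed in, e.g., \cite{OPP3,SriOrt}, but to our knowledge its twisting solutions have not been determined. The higher-dimensional Kerr theorems of \cite{HugMas,Tag} concern a different condition, namely integrability of totally null distributions.

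Our main result is Proposition~\ref{kerr}. It shows that for $m\ge3$ the optical constraint {\em alone} reduces twisting congruences to an explicit finite-dimensional family. The optical matrix may be degenerate, the background may have any constant curvature, and no symmetry, analyticity or falloff is assumed. The result therefore applies with any matter that preserves the constraint, and we illustrate this with pure radiation (Proposition~\ref{rad}). The bound $m\ge3$ is sharp; twisting congruences of rank two are not classified here.

One step of the proof is a Herglotz-Noether theorem at conformal infinity. For a non-degenerate conformal metric it corresponds to Hu's result \cite{Hu1,Hu2} that rotating shearfree flows in conformally flat spaces of dimension at least four are conformal Killing. We also need degenerate metrics, so we give a full proof. It borrows Hu's way of absorbing the torsion.

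\section{Geometric optics and conformal infinity}

All considerations are local and smooth. Let $(M,\bar g)$ be an $n$-dimensional spacetime of constant curvature $\lambda$, and let
\begin{equation}
 g_{ab}=\bar g_{ab}-2\cH k_ak_b ,\qquad k^ak_a=0,\qquad \cH\neq0 . \label{KS}
\end{equation}
We recall from \cite{OPP2,MalPra} that $k^a$ is geodetic iff $R_{ab}k^ak^b=0$. In that case the optical matrix $L_{ij}=k_{a;b}m^{(i)a}m^{(j)b}$ is the same for $g$ and $\bar g$. For an affine $k^a$ one has
\begin{equation}
 R_{ij}-(n-1)\lambda\delta_{ij}=2\cH L_{il}L_{jl}-2\left[D\cH+(n-2)\theta\cH\right]S_{ij}, \label{Rij}
\end{equation}
where $S_{ij}=L_{(ij)}$, $(n-2)\theta=L_{ii}$ and $D=k^a\nabla_a$. If (\ref{Rij}) vanishes and $\theta\ne0$, we get the optical constraint
\begin{equation}
 S=\rho\,LL^T ,\qquad \rho\neq0. \label{OC}
\end{equation}
It says that $1-2\rho L$ is orthogonal. Hence also $S=\rho L^TL$, and $\ker L=({\rm im}\,L)^\perp$.

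Until Section~\ref{sec_KS} we consider only an expanding geodetic null congruence of $\bar g$ that obeys (\ref{OC}). We take the rank $m$ of $L$ to be constant, and the twist to be either nowhere zero or identically zero. This holds near each point of a dense open set.

Let $V=\R^{2,n}$, and fix $0\neq I\in V$ with $I\cdot I=-\lambda$. We use the standard model
\[
 M=\{X\in V:\ X\cdot X=0,\ X\cdot I=-1\},\qquad T_XM=\{X,I\}^\perp .
\]
Null geodesics are lines $X+tK$ with $K\perp K,X,I$. Such a line ends at the point $[K]\in\mathbb P(V)$ of conformal infinity. The affine field $k^a$ is thus a map $K:M\to V$ constant along the rays. For a tangent vector $w\perp K$, the vector $Lw$ is the class of $\partial_wK$ in the screen $k^\perp/k$.

Since $X\cdot\partial_wK=-w\cdot K$, the kernel of $d[K]$ is spanned by $k$ and $\ker L$. The endpoints of the rays therefore form a manifold $\Sigma$ of dimension $m+1$. After a rescaling, $K$ is the pullback of a map on $\Sigma$ by a submersion $\Pi:M\to\Sigma$ with connected fibres.

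For $X\in M$ consider the covector $X\cdot dK$ on $\Sigma$. It pulls back to $-k_adx^a$, so its kernel is the hyperplane $\Pi_*(k^\perp)$. Its derivative along a vector $w$ tangent to the fibre is $w\cdot dK$. This vanishes on the same hyperplane, because $\ker L\perp{\rm im}\,L$. Hence the hyperplane is constant along each fibre, and defines a distribution $\cD$ of rank $m$ on $\Sigma$. The form $dK\cdot dK$ is positive definite on $\cD$. Choose an orthonormal frame $e_i$ of $\cD$ (from now on $i,j,l=1,\dots,m$) and a transverse vector field $T$, and put
\[
 E_i=e_iK,\qquad Z=TK,\qquad Y=\frac1m\sum_ie_iE_i,\qquad \cE={\rm span}(K,E_i).
\]
The vectors $K,E_i,Z,Y$ are independent, because $d[K]$ is injective on $\Sigma$ and only $Y\cdot K=-1$ is non-zero among their products with $K$.

Let $N_{ij}$ be the symmetric tracefree part of $e_iE_j$. Clearly $N_{ij}\perp K,I$. Differentiating $X\cdot E_j=0$ along a lift $w_i$ of $e_i$ gives $X\cdot e_iE_j=-w_i\cdot Lw_j$. By (\ref{OC}) the symmetric part of this is $-\rho\,Lw_i\cdot Lw_j=-\rho\delta_{ij}$. Thus $X\cdot N_{ij}=0$ for all $X$ in the fibre, and differentiation along the fibre gives $N_{ij}\perp\ker L$. Now $K$, $I$, $X$ and $\ker L$ span a subspace of $\cE^\perp$ of dimension $n+1-m$, which is all of $\cE^\perp$. So $N_{ij}\in\cE$. Defining a skew matrix $b$ by $[e_l,e_j]\equiv2b_{jl}T \pmod\cD$, we have proved

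\begin{proposition}
The optical constraint implies that $\cD$ is umbilic, in the sense that
\begin{equation}
 e_lE_i\equiv\delta_{il}Y+b_{il}Z \pmod\cE . \label{umb}
\end{equation}
The congruence is twisting exactly where $b\neq0$.
\end{proposition}

\section{Solutions of the optical constraint}

\subsection{Non-twisting solutions}

Let $b=0$ and $m\ge2$. The leaves of $\cD$ are the level sets of a function $u$. The space $W=\cE+\R Y\subset I^\perp$ is Lorentzian, of dimension $m+2$. Let $y_l$ be the class of $e_lY$ modulo $W$. Computing $[e_l,e_j]E_i$ from (\ref{umb}) gives $\delta_{ij}y_l=\delta_{il}y_j$, so $y_l=0$ and $W=W(u)$. Since $X\perp\cE$, the orthogonal projection $X_W$ of $X$ on $W(u)$ is a multiple of $K$. It is non-zero because $X\cdot Y=-\rho$.

Conversely, take any curve $W(u)$ of such subspaces. Let $u(X)$ be a simple root of $X_W\cdot X_W=0$ with $X_W\ne0$. Then $du$ is proportional to $K=X_W$, so $K$ is geodetic and twistfree. For $w\perp K$ we get $\partial_wK=w_W$. Thus $L$ is an orthogonal projector of rank $m$, and (\ref{OC}) holds.

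\begin{proposition}
The non-twisting solutions of (\ref{OC}) with $m\ge2$ are given by $K\propto X_{W(u)}$, $X_{W(u)}\cdot X_{W(u)}=0$, where $W(u)$ is a curve of Lorentzian $(m+2)$-dimensional subspaces of $I^\perp$.
\end{proposition}

This is the classical argument for umbilic submanifolds, included for completeness. These congruences contain free functions. For $m=n-2$ they include the light cones of an arbitrary worldline.

\subsection{Twisting solutions}

From now on $b\neq0$ and $m\ge3$. At a given point we may rotate the frame so that $b_{12}\ne0$ and $b_{1a}=b_{2a}=0$ for $a\ge3$.

\subsubsection{Reduction of codimension}

Let $U={\rm span}(K,E_i,Y,Z)\subset I^\perp$. Let $y_l$, $z_l$ be the classes of $e_lY$, $e_lZ$ modulo $U$. Then $TE_i\equiv z_i$, and computing $[e_l,e_j]E_i$ from (\ref{umb}) gives
\begin{equation}
 \delta_{ij}y_l-\delta_{il}y_j+b_{ij}z_l-b_{il}z_j=2b_{jl}z_i .
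\end{equation}
The choice $(i,j,l)=(a,1,2)$ gives $z_a=0$. The choices $(3,3,1)$ and $(3,3,2)$ give $y_1=y_2=0$. Then $(1,1,2)$ and $(2,2,1)$ give $z_1=z_2=0$, and $(1,1,a)$ gives $y_a=0$. So $U$ is constant along $\cD$. As $\cD+[\cD,\cD]=T\Sigma$, it is a {\em fixed} subspace of dimension $m+3$.

\subsubsection{Structure equations}

The subspace $W=\cE+\R Y$ of $U$ is Lorentzian. Redefine $Y\in W$ to be null and orthogonal to the $E_i$, with $K\cdot Y=-1$. Redefine $Z$ to span the orthogonal complement of $W$ in $U$, with $Z\cdot Z=\eps\in\{0,\pm1\}$. If $\eps=0$ we take $Z$ to be a constant vector in the radical of $U$. Then
\begin{equation}
\begin{aligned}
 dK&=\alpha K+\omega^iE_i+\tau Z, & dE_i&=\pi_iK+O_{ij}E_j+\omega^iY+\phi_iZ,\\
 dY&=\pi_iE_i-\alpha Y+\chi Z, & dZ&=\eps(\chi K-\phi_iE_i+\tau Y).
\end{aligned}\label{frame}
\end{equation}
Here $O$ is skew, and $(\omega^i,\tau)$ is a coframe with $\ker\tau=\cD$. We now let $(e_i,T)$ be its dual frame. By (\ref{umb}), $\phi_i=b_{ij}\omega^j+a_i\tau$. The null rotation $E_i\to E_i-a_iK$ removes $a_i$. In matrix notation, we thus have $\phi=b\omega$ and $\chi=c^T\omega+s\tau$ for some $c_i$ and $s$. The conditions $d^2=0$ include
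\begin{equation}
\begin{aligned}
 d\omega&=\alpha\wedge\omega+O\wedge\omega-\eps\tau\wedge\phi, & d\tau&=\alpha\wedge\tau+\omega^T\wedge\phi,\\
 d\phi&=O\wedge\phi+\pi\wedge\tau+\omega\wedge\chi, & d\alpha&=\omega^T\wedge\pi+\eps\tau\wedge\chi,\\
 dO&=O\wedge O+\omega\wedge\pi^T+\pi\wedge\omega^T-\eps\phi\wedge\phi^T,\quad & d\chi&=\pi^T\wedge\phi-\alpha\wedge\chi .
\end{aligned}\label{MC}
\end{equation}

Under $K\to e^fK$, $Y\to e^{-f}Y$, the form $\alpha$ changes by $df$. A quantity has weight $w$ if it is multiplied by $e^{wf}$. Thus $\omega,\tau$ have weight $1$, while $b,\chi$ have weight $-1$ and $c,s$ have weight $-2$. Put $\Gamma=O-\eps b\tau$ and $\Omega=d\Gamma-\Gamma\wedge\Gamma$. For a tensor $a$ of weight $w$ define $\nabla a=da-\Gamma\cdot a-w\alpha a$, so that
\begin{equation}
 \nabla^2a=-\Omega\cdot a-w\,d\alpha\,a . \label{Ricci}
\end{equation}
We write $\dot a=(\nabla a)(T)$ and $\nabla_xa=(\nabla a)(x^ie_i)$ for $x\in\R^m$. Gradients and curls refer to $\nabla_x$. Set $B=\omega^T\wedge b\omega$ and $\dot B=\omega^T\wedge\dot b\omega$.

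The first line of (\ref{MC}) becomes $\nabla\omega=0$, $\nabla\tau=B$. The equation for $d\phi$ gives
\begin{equation}
 \nabla_xb=xc^T-cx^T,\qquad \pi=(\eps b^2-s-\dot b)\omega+(\eps c-q)\tau , \label{Db}
\end{equation}
where the second formula also defines $q_i$. Put $\tilde\pi=\pi-\eps c\tau$ and $v=\dot c-bq$. The equations for $d\alpha$, $dO$, and the $\tau\wedge\omega^i$ part of $d\chi$, give
\begin{gather}
 d\alpha=-\dot B+\tau\wedge q^T\omega ,\qquad \grad s=v+\eps bc, \label{dalpha}\\
 \Omega=\omega\wedge\tilde\pi^T+\tilde\pi\wedge\omega^T-\eps(\phi\wedge\phi^T+bB). \label{Omega}
\end{gather}
Now apply (\ref{Ricci}) to $b$, using $\nabla b=\omega c^T-c\omega^T+\dot b\tau$. The $\tau\wedge\omega^i$ part is
\begin{equation}
 \nabla_x\dot b=xv^T-vx^T-(bx)q^T+q(bx)^T-(q\cdot x)\,b . \label{Dbdot}
\end{equation}
The part along $\cD$ is
\begin{equation}
 \omega\wedge\gamma^T+\gamma\wedge\omega^T\equiv b\omega\wedge(\dot b\omega)^T+\dot b\omega\wedge(b\omega)^T+b\dot B+\dot bB\pmod\tau , \label{hor}
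\end{equation}
where $\gamma=\nabla c+(\eps b^3-2sb-b\dot b)\omega$.

\subsubsection{Integrability conditions}

We now show that $d\alpha=0$. Choose the scale of $K$ and the $E_i$ so that $\alpha(T)=0=\Gamma(T)$. A dot is then the ordinary derivative along $T$. The main step is to prove $\dot b=0$.

{\em Case $m\ge4$.} Let $\nu,\nu'$ span a totally null plane in $\mathbb C^m$. Contract (\ref{hor}) with $\nu_i\nu'_j$ and evaluate it on $(\nu,\nu')$. The left side vanishes, and the right side is $6\,b(\nu,\nu')\,\dot b(\nu,\nu')$. Thus $b(\nu,\nu')^2$, and so $b(\nu,\nu')$, is constant along $T$. The bivectors $\nu\wedge\nu'$ span $\Lambda^2\mathbb C^m$, so $\dot b=0$.

{\em Case $m=3$.} Write $bx=x\times\beta$. Equation (\ref{hor}) has the unique solution $\gamma\equiv3(\beta\cdot\dot\beta-\beta\dot\beta^T-\dot\beta\beta^T)\omega$. With $\sigma=2s+\eps|\beta|^2$ and $v=\dot c-q\times\beta$, we then have
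\begin{align}
 \nabla_x\beta&=x\times c, \label{e1}\\
 \nabla_x\dot\beta&=x\times v-2(q\cdot x)\beta+(q\cdot\beta)x, \label{e2}\\
 \nabla_xc&=2(\beta\cdot\dot\beta)x-3(\dot\beta\cdot x)\beta-2(\beta\cdot x)\dot\beta+\sigma\,x\times\beta . \label{e3}
\end{align}
It follows that $\curl\beta=-2c$, $\curl\dot\beta=-2\dot c$ and $\grad\sigma=2v+4\eps\,c\times\beta$. Put $\nu=x\times y$, and write $a_\nu=a\cdot\nu$ for any vector $a$. Equations (\ref{Ricci}) and (\ref{Omega}) give
\begin{gather}
 [\nabla_x,\nabla_y]c+2\beta_\nu\dot c+4\dot\beta_\nu c+\Omega(x,y)c=0, \label{comm}\\
 \Omega(x,y)c=\sigma\,\nu\times c-4\eps\beta_\nu\,c\times\beta+(\nu\times\dot\beta)\times c , \nonumber
\end{gather}
where $[\nabla_x,\nabla_y]$ is the antisymmetrized second covariant derivative. Equation (\ref{comm}) is linear in $\nu$, so we may take $\nu$ complex and null, and contract with it.

A term $(a\cdot x)a'$ in (\ref{e3}) contributes $\nu\cdot\nabla_{a\times\nu}a'+a'_\nu(\curl a)_\nu$ to $\nu\cdot[\nabla_x,\nabla_y]c$. Also $\nu\cdot((a\times\nu)\times a')=-a_\nu a'_\nu$. The first term of (\ref{e3}) contributes nothing, and the other three contribute, in order,
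\[
 3\dot\beta_\nu c_\nu+6\beta_\nu\dot c_\nu,\qquad
 4\dot\beta_\nu c_\nu+2\beta_\nu(v+2q\times\beta)_\nu,\qquad
 \beta_\nu(2v+4\eps\,c\times\beta)_\nu .
\]
Their sum is $7\dot\beta_\nu c_\nu+10\beta_\nu\dot c_\nu+4\eps\beta_\nu(c\times\beta)_\nu$. The remaining terms of (\ref{comm}) contribute $5\dot\beta_\nu c_\nu+2\beta_\nu\dot c_\nu-4\eps\beta_\nu(c\times\beta)_\nu$. Therefore
\begin{equation}
 T(\beta_\nu c_\nu)=0\qquad\mbox{for every constant null }\nu . \label{cotton}
\end{equation}

On an open set where $c=0$, equation (\ref{e3}) gives $\beta_\nu\dot\beta_\nu=0$ for all null $\nu$, so $\dot\beta=0$. Consider instead an open set where $c\ne0$. The function $\beta_\nu c_\nu$ has at most four zeros on the conic of null directions, and by (\ref{cotton}) they are fixed along $T$. Two of them are the null directions orthogonal to $\beta$. Hence the direction of $\beta$ is fixed, i.e.\ $\dot\beta=\kappa\beta$, and (\ref{cotton}) gives $\dot c=-\kappa c$. Equations (\ref{e1}) and (\ref{e2}) now read
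\[
 \left[(\grad\kappa+2q)\cdot x\right]\beta=x\times(v-\kappa c)+(q\cdot\beta)x .
\]
Taking $x$ null and contracting with $x$ shows that $\grad\kappa=-2q$. Then $v=\kappa c$, so $q\times\beta=\dot c-v=-2\kappa c$. If $\kappa\neq0$ on an open set, then $\beta\cdot c=0$ there. But (\ref{e1}) and (\ref{e3}) give $\nabla_x(\beta\cdot c)=-3\kappa|\beta|^2\,\beta\cdot x$, a contradiction. Thus $\dot b=0$ on a dense set, and so everywhere.

In both cases (\ref{Dbdot}) reduces to
\[
 \delta_{il}v_j-\delta_{jl}v_i=b_{il}q_j-b_{jl}q_i+b_{ij}q_l .
\]
The choice $(i,j,l)=(1,2,a)$ gives $q_a=0$. The choices $(1,3,3)$ and $(2,3,3)$ give $v_1=v_2=0$. Then $(1,2,1)$ and $(1,2,2)$ give $q_1=q_2=0$. By (\ref{dalpha}), $d\alpha=0$.

\subsubsection{The constant 2-form}

Rescale $K$ so that $\alpha=0$. At each point of $\Sigma$ define a 2-form $A$ on $U$ by
\begin{equation}
 A(K,Z)=1,\quad A(E_i,E_j)=b_{ij},\quad A(Y,E_i)=c_i,\quad A(Y,Z)=s,
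\end{equation}
the other independent components being zero. Differentiating $A(K,E_j)=0$, $A(K,Y)=0$ and $A(K,Z)=1$ with (\ref{frame}) gives $(dA)(K,\cdot)=0$.

Take coordinates on $\Sigma$, and put $K_a=\partial_aK$, $\Psi_a=\partial_aA$ and $g_{ab}=K_a\cdot K_b$. Differentiating $\Psi_a(K,\cdot)=0$ and antisymmetrizing gives $\Psi_a(K_b,\cdot)=\Psi_b(K_a,\cdot)$. Hence $\Psi_a(K_b,K_c)$ is symmetric in $ab$ and skew in $bc$, so it vanishes. Only the symmetric tensor $C_{ab}=\Psi_a(K_b,Y)$ remains. We have $\partial_dK_b\equiv g_{bd}Y$ modulo ${\rm span}(K,K_a)$. So differentiating $\Psi_a(K_b,K_c)=0$ along $\partial_d$ and antisymmetrizing in $ad$ gives
\[
 g_{bd}C_{ac}+g_{ac}C_{bd}-g_{cd}C_{ab}-g_{ab}C_{cd}=0 .
\]
In the frame $(e_i,T)$ the metric is ${\rm diag}(1,\dots,1,\eps)$. Taking $b=d=i$ and $a,c\neq i$ gives $C_{ac}=-g_{ac}C_{ii}$ (no sum). Since $m\ge3$, this forces $C=0$. Thus $A$ is constant, and we have proved

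\begin{proposition}
If $m\ge3$ and the congruence is twisting, $\Sigma$ is an open subset of the projective null cone of a fixed subspace $U\subset I^\perp$ of dimension $m+3$. Moreover $\cD=\ker A(K,dK)$ for a constant 2-form $A$ on $U$.
\end{proposition}

\subsubsection{The general solution}

We return to spacetime. The linear form $\zeta\mapsto X\cdot\zeta$ on $U$ annihilates $\cE$. It is therefore a combination of $K\cdot\zeta$ and $A(K,\zeta)$. The coefficient of the latter is $X\cdot Z$, which is non-zero and constant along each ray. Absorbing it in $K$, we obtain
\begin{equation}
 K\in U,\qquad K\cdot K=0,\qquad X\cdot\zeta=r\,K\cdot\zeta+A(K,\zeta)\quad\mbox{for all }\zeta\in U. \label{star}
\end{equation}
Here $r$ is an affine parameter. Taking $\zeta=Y$ (as originally defined) and using $X\cdot e_iE_i=-\rho$ and $A(K,W)=0$ shows that $r$ is a non-zero multiple of $\rho$. Call a solution $(X,K,r)$ of (\ref{star}) {\em regular} if $r\ne0$ and the forms $K\cdot\zeta$, $X\cdot\zeta$ are independent on $U$. The solutions just obtained are regular.

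Conversely, take any $U\subset I^\perp$ of dimension $m+3$, any $A$, and a regular solution with $X\in M$. Then $K\perp X,I$, and $(U\cap\{K,X\}^\perp)/K$ is an $m$-dimensional subspace of the screen. Let $E_i$ be an orthonormal basis of it, and put $b_{ij}=A(E_i,E_j)$. Complete $K,E_i$ to a basis of $U$ by $Z$ and $Y$, with
\begin{equation}
 K\cdot Z=0,\qquad X\cdot Z=f\neq0,\qquad K\cdot Y=-1,\qquad A(K,Y)=0 . \label{basis}
\end{equation}
Let $\eta$ be the Gram matrix of a fixed basis of $U$, and let ${\cal B}_r$ be the matrix of the map $K\mapsto rK\cdot\zeta+A(K,\zeta)$. Up to a constant factor, the Jacobian of (\ref{star}) with respect to $(K,r)$ is
\begin{equation}
 \cJ=\det\begin{pmatrix}{\cal B}_r&\eta K\\ (\eta K)^T&0\end{pmatrix}. \label{J}
\end{equation}
In the basis (\ref{basis}) this determinant is $-f^2\det(r+b)$, which is non-zero. So (\ref{star}) has a unique smooth solution $K(X),r(X)$ nearby, even for $X\in V$ off $M$. Since $(X+tK,K,r+t)$ is again a solution, $K$ is geodetic and $Dr=1$.

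For a screen vector $w$ we have $\partial_wK\in U\cap\{K,X\}^\perp$. Differentiating (\ref{star}) along $w$ and taking $\zeta=E_j$ gives
\begin{equation}
 L=(r-b)^{-1}\oplus0 . \label{L}
\end{equation}
Thus $L$ has rank $m$ and $S=rLL^T$. We have arrived at the main result.

\begin{proposition}[Kerr theorem]\label{kerr}
Consider an expanding, twisting, geodetic null congruence in Minkowski or (anti-)de~Sitter spacetime, whose optical matrix has rank $m\ge3$ and obeys the optical constraint. Locally, and up to rescaling, it is a regular solution of (\ref{star}), for a subspace $U\subset I^\perp$ of dimension $m+3$ and a constant 2-form $A$ on $U$. Conversely, every regular solution of (\ref{star}) is a geodetic null congruence of rank $m$ that obeys the optical constraint. It is twisting where $b\neq0$.
\end{proposition}

Equation (\ref{L}) is the canonical form of \cite{OPP1,OPP2}. The functions $a^0_{(2\mu)}$ left free there are now explicit: $\pm ia^0_{(2\mu)}$ are the eigenvalues of $A$ restricted to $(U\cap\{K,X\}^\perp)/K$.

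For $\lambda=0$, split $V=\R^{1,n-1}\oplus{\rm span}(I,\bar I)$, with $\bar I$ null and $I\cdot\bar I=-1$. Then $X=x+\bar I+\frac12x^2I$ and $K=k+(x\cdot k)I$. Let $W$ now be the projection of $U$ to $\R^{1,n-1}$. Then (\ref{star}) gives two families, with $k\in W$ null and $a$ a constant skew endomorphism of $W$:
\begin{align}
 I\in U:&\qquad x_W=rk+ak+u\xi,\quad \xi\cdot k=-1, &&\dim W=m+2, \label{flat1}\\
 I\notin U:&\qquad x_W=rk+ak, &&\dim W=m+3 . \label{flat2}
\end{align}
In (\ref{flat1}), $\xi\in W$ is the constant vector defined by $A(\zeta,I)=\xi\cdot\zeta$, and $u=-x\cdot k$. In (\ref{flat2}) we have translated the origin so that $U=W$.

If $m=n-2\ge3$, only (\ref{flat1}) can occur, so the congruence is invariant under translation along $\xi$. When $\xi$ is timelike we may take $\xi=\partial_t$ and remove $a\xi$ by a translation. Then $k\cdot k=0$ becomes
\[
 \sum_\mu\frac{x_\mu^2+y_\mu^2}{r^2+a_\mu^2}+\frac{z^2}{r^2}=1 ,
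\]
with $z$ absent for odd $n$. This is the Myers-Perry congruence, here obtained from optics alone.

Proposition~\ref{kerr} fails for $m=2$. The product of any twisting shearfree congruence of $\R^{1,3}$ with $\R^{n-4}$ obeys (\ref{OC}), and such congruences depend on a free function.

\section{Kerr-Schild spacetimes with pure radiation}\label{sec_KS}

Let (\ref{KS}) obey $R_{ab}=(n-1)\lambda g_{ab}+\varrho\,k_ak_b$, with $k^a$ expanding, twisting and of rank $m\ge3$. Then $k^a$ is geodetic and (\ref{OC}) holds, so it is given by (\ref{star}). Write $\cH=\mu\cH_0$ with $\cH_0=r/\cJ$.

The solution $K(X)$ is defined on an open subset of $V$, whose points can be written as $tX+uI$ with $X\in M$. There $K$ scales as $t$ and $\cH_0$ as $t^{-2}$, and neither depends on $u$. Extend $\mu$ independently of $t$ and $u$, and put $h_{ab}=\cH_0K_aK_b$. The KS metric $\hat g=\eta_V-2\mu h$ on $V$ equals $t^2g-2\,dt\,du-\lambda\,du^2$, the usual ambient form \cite{FG}. The warped product formula gives ${\rm Ric}(\hat g)={\rm Ric}(g)-(n-1)\lambda g$. Since $K$ is geodetic, the mixed Ricci tensor is linear (\cite{GG,OPP2}; the identity does not depend on the signature):
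\begin{equation}
 \hat R^a{}_b=\Box(\mu h^a{}_b)-\partial^a\partial^c(\mu h_{cb})-\partial_b\partial_c(\mu h^{ca}) . \label{lin}
\end{equation}

\subsection{Vacuum solutions}

We first show that (\ref{lin}) vanishes for $\mu=1$. Put $\Delta(z)=\det{\cal B}_z$, and suppose that $\Delta(r)\ne0$ at the point considered. For complex $z$ near $r$, define $G:V\to U$ by $z\,GX\cdot\zeta+A(GX,\zeta)=X\cdot\zeta$ for all $\zeta\in U$. Its adjoint $G^*$ is obtained by $A\to-A$. With $Q=G^*G$, the definition gives
\[
 G+G^*=2zQ,\qquad Q=GG^*,\qquad \partial_zG=-G^2,\qquad \partial_z\Delta/\Delta=\tr G=z\tr Q .
\]
Let $K=GX$, $F=K\cdot K$ and $P=QX=G^*K$, now regarded as functions of $X$ and $z$. Then $\partial_aF=2P_a$ and $\partial_zF=-2P\cdot K=-2zP\cdot P$. At $z=r$ one has $F=0$ and $\Delta\,\partial_zF=2\cJ$. Put $\Phi=1/F$, and let primes denote $d/dF$. Let $\oint$ denote twice the residue at $z=r$. Then
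\[
 h_{ab}=\oint\frac{zK_aK_b\Phi}{\Delta},\qquad j_b:=\frac{\cH_0}{r}K_b\Big|_{z=r}=\oint\frac{K_b\Phi}{\Delta}.
\]
The identities above imply
\[
 \frac{\partial^a(K_aK_b\Phi)}{\Delta}=-\partial_z\frac{K_b\Phi}{\Delta},\qquad
 \frac{z\,\Box\Phi}{\Delta}=-2\,\partial_z\frac{\Phi'}{\Delta},\qquad 2zGP-GK=P .
\]
Integrating by parts in $z$, the first of these gives $\partial^ah_{ab}=j_b$. Next,
\[
 \Box(K_aK_b\Phi)=K_aK_b\Box\Phi+2Q_{ab}\Phi+8(GP)_{(a}K_{b)}\Phi',
\]
so the other two give
\[
 \Box h_{ab}=\oint\frac{2zQ_{ab}\Phi+4P_{(a}K_{b)}\Phi'}{\Delta}=\partial_aj_b+\partial_bj_a .
\]
Hence (\ref{lin}) vanishes for $\mu=1$.

If $\Delta(r)=0$, replace $A$ by $A+\delta\,K^\flat\wedge X^\flat$, with $K$ and $X$ frozen at the given point. This does not change the solution of (\ref{star}) at that point. Expanding in the basis (\ref{basis}), $\Delta(r)$ changes by $\pm2\delta rf^2\det(r+b)$, which is non-zero for $\delta\neq0$. The result follows by continuity as $\delta\to0$.

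\subsection{Radiating solutions}

Since $\cH_0$ is a vacuum solution, the vanishing of (\ref{Rij}) for $\cH=\mu\cH_0$ gives $D\mu=0$. Equation (\ref{lin}) then reduces to
\[
 \hat R^a{}_b=h^a{}_b\,\Box\mu+2\,\partial^c\mu\,\partial_ch^a{}_b-j^a\partial_b\mu-j_b\partial^a\mu .
\]
This must be proportional to $K^aK_b$. The gradient of $\mu$ is tangent to $M$ and orthogonal to $K$; let $\mu_\perp$ be its class in the screen. Contract the last equation with a screen vector on the index $b$, and with a vector $\ell$ such that $\ell\cdot K=1$ on the index $a$. We get
\[
 (1-2rL)\,\mu_\perp=0 .
\]
The matrix $1-2rL$ is orthogonal, so $\mu_\perp=0$, i.e.\ $d\mu\propto k_adx^a$. As $k^a$ is twisting, $\mu$ is constant. Therefore, in any dimension and for any $\lambda$,

\begin{proposition}\label{rad}
A KS spacetime (\ref{KS}) with $R_{ab}=(n-1)\lambda g_{ab}+\varrho\,k_ak_b$, whose congruence is expanding, twisting and of rank $m\ge3$, has $\varrho=0$. Locally it is given by (\ref{star}) and $\cH=\mu r/\cJ$, with $\mu$ constant.
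\end{proposition}

For $m=n-2$ these metrics include those of \cite{MP,GLPP}. Thus, for $n>4$, no rotating KS metric of rank $m\geq 3$ can radiate in the manner of Vaidya's solution. Neither hypothesis on twist or rank can be dropped. Twistfree KS metrics with aligned pure radiation, such as Vaidya's, exist in all dimensions \cite{PodOrt}. Twisting ones exist for $n=4$ \cite[\S32.4]{Book}, and their products with $\R^{n-4}$ have $m=2$.

\end{document}
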